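\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Lt}{\widetilde{\mathfrak{L}}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Fock}{\mathcal{S}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ot}{\otimes}
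\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\di}{\diamondsuit}
\newcommand{\lah}{\widehat{\lambda}}
\newcommand{\nuh}{\widehat{\nu}}

\begin{document}

\title[Howe duality for current algebras]{Howe duality for current algebras, one-dimensional sums and Lusztig $q$-analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend skew Howe duality to classical Lie algebras with coefficients in an arbitrary algebra $A$ with involution. In infinite rank, the modules of level $d$ are equivalent to the equivariant sheaves on the scheme of $d$-dimensional representations of $A$. In finite rank, the same holds for explicit Serre quotients. The theorem covers the current algebras of all nonexceptional affine types, and lifts the $X=K$ phenomenon from polynomials to categories. It follows that one-dimensional sums of nonspin column crystals are $q$-analogues of Lusztig type in every rank, including types $B_n^{(1)}$ and $D_n^{(1)}$.
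\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Kostka number is a weight multiplicity for one general linear group and a tensor product multiplicity for another. The reason is Howe duality: the two groups act on one exterior algebra, and this matches their representations. Each of the two multiplicities has a $q$-analogue. The first gives Lusztig's $q$-analogue $K$, which is a graded multiplicity in a coherent sheaf on the nilpotent cone. The second gives the one-dimensional sum $X$, which is a graded multiplicity in a module over a current algebra. Nakayashiki and Yamada \cite{NY} showed that $X=K$ in type $A$.

For the other nonexceptional affine types, Lecouvey, Okado and Shimozono \cite{LOS} proved a conjecture of \cite{SZ} and deduced that $X=K$ in large rank. Choi, Kim and Lee \cite{CKL} expressed all Lusztig $q$-analogues of type $C$, and those of type $B$ for spin weights, by the energy function. Gerber, Ion, Lecouvey and Lenart \cite{GILL} then proved $X=K$ for column crystals in every rank, leaving types $B_n^{(1)}$ and $D_n^{(1)}$ open. These results compare polynomials. They pair the root systems as Howe duality does, which suggests that a duality between modules lies behind them.

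In this paper we construct that duality. Our key result is Theorem \ref{T:main}. It identifies a whole category of modules over a current algebra with a category of equivariant sheaves for the dual group. The coefficient ring $\C[t]$ plays no special role, and may be replaced by any associative algebra with involution.

\bigskip

We now describe the results in more detail. Fix a sign $\eta$ and an algebra $A$ with involution. Let $\LL_n$ be the elementary unitary Lie algebra of an $\eta$-hermitian $A$-module made of $n$ hyperbolic planes and an arbitrary summand $U_0$. It contains $\g_n=\mathfrak{so}_{2n}$ if $\eta=1$, and $\g_n=\mathfrak{sp}_{2n}$ if $\eta=-1$. Let $\OO_n$ be the category of weight modules over $\LL_n$ whose weights have all coordinates in $\{\frac d2,\frac d2-1,\dotsc,-\frac d2\}$. For $n=\infty$ we also ask that almost all coordinates be $\frac d2$. We call $d$ the level.

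On the dual side, let $Y$ be a $d$-dimensional space with a nondegenerate $\eta$-symmetric form, and let $G$ be its isometry group. Let $R$ be the coordinate ring of the scheme of representations of $A$ on $Y$ that respect the involution. The summand $U_0$ gives a Clifford algebra $C$ over $R$, with $C=R$ if $U_0=0$. Write $\Fock_n$ for the Fock space of the dual pair $(\g_n,G)$. Theorem \ref{T:main} states that
\begin{equation}\label{E:intro}
F\longmapsto(\Fock_\infty\ot F)^G
\end{equation}
is an equivalence from $G$-equivariant $C$-modules to $\OO_\infty$. For $U_0=0$, the category $\OO_\infty$ is therefore the category of quasi-coherent sheaves on the stack $[\mathrm{Spec}\,R/G]$. Theorem \ref{T:finite} is the version for finite rank. It identifies a Serre quotient of $\OO_n$ with the modules over an algebra of matrix covariants.

Taking $A=\C[t]$ gives the following current algebras. Here $\di$ is the kind of the affine type in the sense of \cite{SZ,LOS}, and $\mathfrak m=\mathrm{Spec}\,R$. The column headed $U_0$ lists the values of the form on an orthogonal $A$-basis of $U_0$.
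\begin{equation}\label{E:table}
\begin{array}{|c||c|c|c|c|c||c|c|}\hline
\text{type}&\di&\eta&\bar t&\deg t&U_0&G&\mathfrak m\\ \hline\hline
C_n^{(1)}&(2)&-1&t&1&\text{none}&Sp_d&\Lambda^2Y\\ \hline
A_{2n-1}^{(2)}&(1,1)&-1&-t&1&\text{none}&Sp_d&S^2Y\\ \hline
A_{2n}^{(2)}&(1)&-1&-t&2&t&Sp_d&S^2Y\\ \hline
D_n^{(1)}&(1,1)&1&t&1&\text{none}&O_d&S^2Y\\ \hline
B_n^{(1)}&(1,1)&1&t&1&1&O_d&S^2Y\\ \hline
D_{n+1}^{(2)}&(1)&1&t&2&1,\ t&O_d&S^2Y\\ \hline
\end{array}
\end{equation}
Type $A_n^{(1)}$ of odd rank, current algebras in several variables, and commuting schemes also occur (Example \ref{X:more}).

Applying the duality to local Weyl modules gives $X=K$ in every rank for all six families, by a single argument (Theorem \ref{T:XK}). Four of the six cases were proved in \cite{GILL} with Koornwinder polynomials. The other two are those left open there. In type $A_{2n-1}^{(2)}$ we also obtain an isomorphism of modules: local Weyl modules correspond to dominant line bundles on the Springer resolution (Corollary \ref{C:Springer}). The duality applies to fusion products of arbitrary Kirillov--Reshetikhin modules, but we compute the corresponding characters only for columns. Thus Theorem \ref{T:XK} does not contain the large rank theorem of \cite{LOS} for general rectangles.

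The construction \eqref{E:intro} has several precedents. For $A=\C$ it is the duality of \cite{Ho,Ha,Wa}. Fermionic realizations of local Weyl modules of type $A$ appear in \cite{CHNT}, and a related functor for twisted Yangians is studied in \cite{KN}. Feigin, Khoroshkin and Makedonskyi \cite{FKM} proved Schur--Weyl and Howe theorems for $\mathfrak{gl}_n[t]$; their Howe duality pairs two current algebras. Manning, Neher and Salmasian \cite{MNS} studied modules with bounded weights over root-graded Lie algebras, and described the algebras acting on their highest weight spaces in several cases. What is new here is that \emph{every} module of level $d$ comes from a sheaf.

The proof rests on one observation. In infinite rank, every tensor operator of the relevant type is a product of fermions with a $G$-covariant coefficient (Section \ref{S:tensor}). This lets us read off a matrix-valued representation of $A$ from any module. A bracket involving four distinct indices forces its entries to commute, and one involving three indices makes it multiplicative. We pass to finite rank by parabolic induction (Section \ref{S:top}).

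\section{Some classical duality formulae}\label{S:Howe}

\subsection{Notation}
We work over $\C$. Fix $\eta=\pm1$ and $d\ge1$, with $d$ even if $\eta=-1$. Let $Y$ be a $d$-dimensional space with a nondegenerate form satisfying $(y,y')=\eta(y',y)$, and let $G$ be its isometry group. All $G$-modules are rational, possibly of infinite dimension. Choose bases with $(y^\al,y_\beta)=\delta_{\al\beta}$. Then
\begin{equation}\label{E:bases}
\sum_\al y_\al\,(y^\al,y)=y,\qquad \sum_\al y^\al\ot y_\al=\eta\sum_\al y_\al\ot y^\al .
\end{equation}

For $0\le n\le\infty$, let $E_n$ have basis $e_{\pm i}$ with $1\le i\le n$. Give it the form whose nonzero values are $\langle e_{-i},e_i\rangle=1$ and $\langle e_i,e_{-i}\rangle=\eta$ for $i>0$. The operators
\[
v\wedge v':\ x\mapsto v\langle v',x\rangle-\eta\, v'\langle v,x\rangle
\]
span the Lie algebra $\g_n$. Put $H_i=e_i\wedge e_{-i}$ for $i>0$, and let $(\veps_i)$ be the dual basis. The positive roots are $\veps_j\pm\veps_i$ for $j>i$, together with the $2\veps_i$ if $\eta=-1$. Note that the largest coordinate of a dominant weight has the largest index.

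A weight is \emph{admissible} if its coordinates lie in $\{\frac d2,\frac d2-1,\dotsc,-\frac d2\}$ and, when $n=\infty$, almost all equal $\frac d2$. A module is admissible if it is a sum of weight spaces of admissible weights.

The space $E_n\ot Y$ is orthogonal. Its Clifford algebra, in which the anticommutator of two generators is their scalar product, acts on
\[
\Fock_n=\Lambda\Bigl(\bigoplus_{1\le i\le n}e_{-i}\ot Y\Bigr).
\]
The group $G$ acts on $\Fock_n$, and $v\wedge v'$ acts by $\frac12\sum_\al[v\ot y_\al,v'\ot y^\al]$. In particular $H_i$ acts as $\frac d2$ minus the degree in $e_{-i}\ot Y$. For a $G$-module $F$, set
\[
\Phi_n(F)=(\Fock_n\ot F)^G,\qquad \Phi=\Phi_\infty .
\]
Thus $\Phi_n(F)$ is the part of $\Phi(F)$ on which $H_i=\frac d2$ for all $i>n$.

\subsection{Skew Howe duality}
The irreducible $G$-modules are self-dual. They are labelled by the partitions $\sigma$ with $\sigma'_1\le d/2$ if $\eta=-1$, and with $\sigma'_1+\sigma'_2\le d$ if $\eta=1$.

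\begin{theorem}[\cite{Ho,Ha}]\label{T:Howe}
Let $2\le n<\infty$.
\begin{enumerate}
\item If $\sigma$ has more than $n$ columns, then $\Phi_n(\sigma)=0$. Otherwise $\Phi_n(\sigma)$ is the simple $\g_n$-module of highest weight $\sum_i(\frac d2-\sigma'_i)\veps_i$. Every admissible simple $\g_n$-module arises exactly once.
\item Let $d=2m$ and $\eta=1$, and let $\Delta$ be the simple module of the Clifford algebra of $Y$. Under $\mathfrak{so}_{2n+1}\times\mathrm{Pin}(Y)$ we have $\Fock_n\ot\Delta=\bigoplus_\nu V(\nu)\ot\tau_\nu$, over the partitions $\nu\subset(m^n)$. The module $\tau_\nu$ is irreducible. It is induced from the $\mathrm{Spin}(Y)$-module of highest weight $(n+\frac12-\nu'_m,\dotsc,n+\frac12-\nu'_1)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:Howe}
The functor $\Phi$ is an equivalence from $G$-modules to admissible $\g_\infty$-modules.
\end{corollary}

\begin{proof}
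Let $M$ be admissible, and let $M^{(n)}$ be the part where $H_i=\frac d2$ for all $i>n$. As a $\g_n$-module, $M^{(n)}$ has finitely many weights. So it is a sum of finite-dimensional simple modules. A highest weight vector in $M^{(n)}$ is also one for $\g_\infty$, since each further positive root raises some $H_i$ with $i>n$. Such a vector generates a simple module. Hence $M=\bigcup_nM^{(n)}$ is a direct sum of the pairwise nonisomorphic simple modules $\Phi(\sigma)$.
\end{proof}

\section{Current algebra generalities}\label{S:current}

Let $A$ be a unital associative algebra with a $\C$-linear anti-involution $a\mapsto\bar a$. Let $U_0$ be a right $A$-module with an $\eta$-hermitian form $h$, possibly degenerate:
\[
h(ua,vb)=\bar a\,h(u,v)\,b,\qquad h(v,u)=\eta\,\overline{h(u,v)}.
\]
Let $U_n$ be the orthogonal sum of $U_0$ and $E_n\ot A$. Define $\Lt_n$ to be the quotient of $U_n\ot_\C U_n$, spanned by symbols $u\wedge v$, by the relations
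\begin{equation}\label{E:wedge}
ua\wedge v=u\wedge v\bar a,\qquad u\wedge v=-\eta\,v\wedge u .
\end{equation}
For $\xi\in\Lt_n$ and $u,v,x\in U_n$, set
\[
(u\wedge v)\,x=u\,h(v,x)-\eta\,v\,h(u,x),\qquad [\xi,u\wedge v]=\xi u\wedge v+u\wedge\xi v .
\]
Let $A^\natural$ be the quotient of $A$ by the span of the commutators and the elements $a+\bar a$. Define $\tr:\Lt_n\to A^\natural$ by $\tr(u\wedge v)=h(v,u)$, and put
\[
\LL_n=\ker\tr,\qquad D_i(a)=e_ia\wedge e_{-i}\quad(i>0).
\]
Lie algebras of this form are standard in the theory of root-graded Lie algebras \cite{ABG}.

\begin{lemma}\label{L:Lie}
The bracket makes $\Lt_n$ a Lie algebra, and $\LL_n$ is an ideal containing $\g_n$. For $n\ge2$, $\LL_n$ is generated by the elements $e_ia\wedge e_j$ with $i\ne-j$ and the elements $e_i\wedge u$ with $u\in U_0$. For distinct $i,j>0$,
\begin{equation}\label{E:diag}
[e_ia\wedge e_{-j},\,e_jb\wedge e_{-i}]=D_i(ab)-D_j(ba).
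\end{equation}
\end{lemma}

We write $\OO_n$ for the category of $\LL_n$-modules that are admissible as $\g_n$-modules.

\begin{lemma}\label{L:table}
Take $A=\C[t]$ with the data of a line of \eqref{E:table}. Give a basis vector $u$ of $U_0$ the degree $\frac12\deg h(u,u)$. Then $\LL_n$ is the graded current algebra of the stated affine type, in the sense of \cite{CI}.
\end{lemma}

Both lemmas are proved in Appendix \ref{A:current}.

\begin{example}\label{X:more}
(1) Let $A=B\times B^{\mathrm{op}}$ with the exchange involution, $\eta=1$ and $U_0=0$. Then $\LL_n=\mathfrak{sl}_{2n}(B)$. For $d=2m$, the stack $[\mathrm{Spec}\,R/G]$ is the moduli stack of $m$-dimensional $B$-modules.

(2) Let $A=\C[t_1,\dotsc,t_k]$ with $\bar t_i=-t_i$, and $U_0=0$. Then $\mathrm{Spec}\,R$ is the scheme of commuting $k$-tuples in the Lie algebra of $G$.
\end{example}

\section{Representation schemes and Clifford algebras}

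Let $R$ be the universal commutative algebra equipped with a unital homomorphism $\pi:A\to\End(Y)\ot R$ such that $\pi(\bar a)$ is the adjoint of $\pi(a)$. It is generated by the entries of the matrices $\pi(a)$, and $G$ acts on it by conjugation; compare \cite{Pr}. The $R$-module $U_n\ot_A(Y\ot R)$ has the symmetric form
\[
B(u\ot y,\,v\ot y')=\bigl(y,\pi(h(u,v))\,y'\bigr).
\]
Let $C_n$ be its Clifford algebra over $R$, and put $C=C_0$. Write $\MM$ for the category of $G$-equivariant $C$-modules.

\begin{proposition}\label{P:hom}
There is a homomorphism of Lie algebras $\mu:\Lt_n\to C_n^G$ given by
\[
\mu(u\wedge v)=\frac12\sum_\al\,[u\ot y_\al,\ v\ot y^\al].
\]
\end{proposition}

\begin{proof}
The formula respects \eqref{E:wedge}, by \eqref{E:bases} and the identity
\begin{equation}\label{E:adjoint}
\sum_\al\pi(a)y_\al\ot y^\al=\sum_\al y_\al\ot\pi(\bar a)y^\al .
\end{equation}
For generators $p,q,r$ of a Clifford algebra we have $[\frac12[p,q],r]=p\,B(q,r)-q\,B(p,r)$. With \eqref{E:bases} this gives $[\mu(\xi),x\ot y]=\xi x\ot y$. Hence
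\[
[\mu(\xi),\mu(u\wedge v)]=\mu(\xi u\wedge v)+\mu(u\wedge\xi v).\qedhere
\]
\end{proof}

The algebra $C_n$ is the graded tensor product of $C$ with the Clifford algebra of $E_n\ot Y$. So it acts on $\Fock_n\ot F$ for $F\in\MM$, an odd element $c\in C$ acting by $(-1)^{\deg}\ot c$. For finite $n$, the functor $F\mapsto\Fock_n\ot F$ is a Morita equivalence from $\MM$ to the $G$-equivariant $C_n$-modules. By Proposition \ref{P:hom} we obtain exact functors
\[
\Phi_n:\MM\to\OO_n .
\]

\section{Tensor operators}\label{S:tensor}

In this section $F$ is just a $G$-module. A \emph{$k$-covariant} is a $G$-equivariant linear map $s:Y^{\ot k}\to\End(F)$. Its values act on $\Fock_\infty\ot F$ with the extra sign $(-1)^{k\deg}$, as above. For $v_1,\dotsc,v_k\in E_\infty$, put
\[
T_s(v_1\ot\dotsb\ot v_k)=\sum_{\al_1,\dotsc,\al_k}(v_1\ot y_{\al_1})\dotsm(v_k\ot y_{\al_k})\;s(y^{\al_1},\dotsc,y^{\al_k}).
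\]
This operator commutes with $G$. So $T_s$ defines a map of $\g_\infty$-modules $E_\infty^{\ot k}\ot\Phi(F)\to\Phi(F)$.

Let $i_1,\dotsc,i_k$ be distinct indices larger than $n$. Consider the part of $\Phi(F)$ on which $H_i=\frac d2-1$ for these indices and $H_i=\frac d2$ for all other $i>n$. It is $\Phi_n(Y^{\ot k}\ot F)$. Up to a sign on each isotypic component of $F$, we have
\begin{equation}\label{E:symbol}
T_s(e_{-i_1}\ot\dotsb\ot e_{-i_k})\big|_{\Phi_n(F)}=\Phi_n(\tilde s),
\end{equation}
where $\tilde s:F\to Y^{\ot k}\ot F$ is the $G$-map corresponding to $s$. Letting $n$ grow and using Theorem \ref{T:Howe}(1), we obtain the following.

\begin{lemma}\label{L:faithful}
If $T_s(e_{-i_1}\ot\dotsb\ot e_{-i_k})$ vanishes on $\Phi(F)$ for all distinct positive $i_1,\dotsc,i_k$, then $s=0$.
\end{lemma}

Let $N^1=E_\infty$, and let $N^2\subset E_\infty\ot E_\infty$ be the kernel of the form.

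\begin{proposition}\label{P:tensor}
Let $k\in\{1,2\}$. Every map of $\g_\infty$-modules $T:N^k\ot\Phi(F)\to\Phi(F)$ is the restriction of $T_s$ for a unique $k$-covariant $s$.
\end{proposition}

\begin{proof}
Uniqueness is Lemma \ref{L:faithful}. For existence, fix an isotypic component $F_\sigma$ and an integer $n\ge\max(2,\sigma_1)$. Put $x=e_{-(n+1)}$ if $k=1$, and $x=e_{-(n+1)}\ot e_{-(n+2)}$ if $k=2$. The operator $T(x)$ commutes with $\g_n$. By its weight, it maps $\Phi_n(F_\sigma)$ to $\Phi_n(Y^{\ot k}\ot F)$. By Theorem \ref{T:Howe}(1), this map comes from a $G$-map $F_\sigma\to Y^{\ot k}\ot F$. Doing this for each $\sigma$ and using \eqref{E:symbol}, we find $s$ such that $T'=T-T_s$ kills $x\ot v$ for every highest weight vector $v$ of $\Phi(F_\sigma)$. Here $x$ depends on $\sigma$.

Let $p\ge n+2$. The subalgebra $\mathfrak{sl}_{p-n}$ attached to the indices $n+1,\dotsc,p$ kills $v$. Under this subalgebra, $x$ generates the span of the $e_{-i}$ if $k=1$, and of the $e_{-i}\ot e_{-j}$ if $k=2$, where $n<i,j\le p$. So $T'$ kills $x'\ot v$ for every $x'$ in this span.

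The $\g_p$-module $N^k\cap E_p^{\ot k}$ is simple for $k=1$ and is the sum of two simple modules for $k=2$. Its lowest weight vectors all lie in the span just described. A tensor product of two finite-dimensional simple modules is generated by the product of a lowest and a highest weight vector. Hence $T'$ kills $(N^k\cap E_p^{\ot k})\ot\UU(\g_p)v$. Since $p$, $v$ and $\sigma$ are arbitrary, $T'=0$.
\end{proof}

\section{Top layers}\label{S:top}

Fix $r\ge0$ and let $r+2\le n\le\infty$. Grade $\LL_n$ by the sum of the weight coordinates of index larger than $r$. This gives a decomposition
\[
\LL_n=\uu_n^-\oplus\mathfrak l_n\oplus\uu_n^+ .
\]
The weights of $\uu_n^+$ have nonnegative coordinates at all indices larger than $r$. Let $\mathfrak s_n$ be the ideal of $\mathfrak l_n$ generated by the $e_ia\wedge e_{-j}$ with distinct $i,j>r$. By \eqref{E:diag}, summing the diagonal entries identifies $\mathfrak l_n/\mathfrak s_n$ with
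\[
\kk_r=\{(a,\xi)\in A/[A,A]\oplus\Lt_r\mid a+\tr\,\xi=0\text{ in }A^\natural\}.
\]
This Lie algebra does not depend on $n$.

For $M\in\OO_n$, let $\Top_r(M)$ be the part of $M$ on which $H_i=\frac d2$ for all $i>r$. It is killed by $\uu_n^+$ and $\mathfrak s_n$, so it is a $\kk_r$-module. The functor $\Top_r$ is exact.

\begin{lemma}\label{L:extend}
The class of $\kk_r$-modules $\Top_r(M)$, for $M\in\OO_n$, does not depend on $n\ge r+2$.
\end{lemma}

\begin{proof}
We can lower $n$ by passing to the part of $M$ where the discarded coordinates equal $\frac d2$. So it suffices to start from $M\in\OO_{r+2}$ and construct a module in $\OO_\infty$ with the same top $T=\Top_r(M)$. Let
\[
I=\UU(\LL_\infty)\ot_{\UU(\mathfrak l_\infty\oplus\uu^+_\infty)}T .
\]
This is a weight module. At indices larger than $r$, its weight coordinates are at most $\frac d2$, with equality for almost all. The part where all of them equal $\frac d2$ is $T$. Let $J$ be the largest submodule with $J\cap T=0$. By the PBW theorem, a weight vector $z$ lies in $J$ if and only if $\UU(\uu_\infty^+)z\cap T=0$.

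We claim that $f^{d+1}v\in J$ for every root vector $f\in\g_\infty$ and every weight vector $v\in T$. This is clear if $f$ lies in $\uu_\infty^+$, $\mathfrak s_\infty$ or $\g_r$. Otherwise $f\in\uu_\infty^-$, and $f$ involves at most two indices larger than $r$. Permutations of these indices act trivially on $\kk_r$, so they act on $I$, fixing $T$ pointwise and preserving $J$. We may therefore assume $f\in\g_{r+2}$.

Put $z=f^{d+1}v$. All its coordinates beyond $r+2$ equal $\frac d2$. Hence a monomial in weight vectors of $\uu^+_\infty$ that takes $z$ to a nonzero element of $T$ involves only $\uu^+_{r+2}$. Now $\UU(\LL_{r+2})T\subset I$ is the module induced from $T$ in rank $r+2$. It maps to $M$ by the identity on $T$, and $z$ maps to zero because $M$ is admissible. So $\UU(\uu^+_{r+2})z\cap T=0$, which proves the claim.

Root vectors of $\g_\infty$ act nilpotently on $\LL_\infty$, and $T$ generates $I/J$. So they act locally nilpotently on $I/J$, whose weights are therefore invariant under the Weyl groups of all the $\g_p$. The bound on the coordinates beyond $r$ now bounds the absolute value of every coordinate by $\frac d2$. Thus $I/J\in\OO_\infty$, and its top is $T$.
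\end{proof}

Let $\mathcal B_r$ be the quotient of $\UU(\kk_r)$ by the common annihilator of the modules $\Top_r(M)$, for $M\in\OO_n$. By Lemma \ref{L:extend} it does not depend on $n$. For a $\mathcal B_r$-module $T$, induce $T$ from $\mathfrak l_n\oplus\uu_n^+$ to $\LL_n$ and divide by the submodule generated by the nonadmissible weight spaces. Call the result $\Ind_n(T)$. This defines a left adjoint of $\Top_r:\OO_n\to\mathcal B_r\text{-}\mathrm{Mod}$.

\begin{proposition}\label{P:quotient}
The unit $T\to\Top_r\Ind_n(T)$ is an isomorphism. Hence $\Top_r$ identifies the Serre quotient $\OO_n/\ker\Top_r$ with $\mathcal B_r\text{-}\mathrm{Mod}$. Moreover $\mathcal B_r$ is the endomorphism algebra of $\Top_r$, viewed as a functor to vector spaces.
\end{proposition}

\begin{proof}
The unit is surjective by construction. Take $T=\mathcal B_r$. For $v\in\Top_r(M)$, the map $b\mapsto bv$ factors through the unit. So an element of the kernel of the unit kills every top, and is zero. Thus the unit is bijective on free modules. It is then bijective on all modules, since $\Ind_n$ is right exact and $\Top_r$ is exact.

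An exact functor with a fully faithful left adjoint is a Serre quotient functor. Finally $\Ind_n(\mathcal B_r)$ represents $\Top_r$, and its endomorphism algebra is $\mathcal B_r^{\mathrm{op}}$. The last assertion follows from Yoneda's lemma.
\end{proof}

\section{Main results}

\subsection{The equivalence theorem}

\begin{theorem}\label{T:main}
For any algebra $A$ with involution, any $\eta$-hermitian module $U_0$ and any level $d$, the functor $\Phi:\MM\to\OO_\infty$ is an equivalence of categories. If $A$ and $U_0$ are graded, it also gives an equivalence between the categories of graded modules.
\end{theorem}

\begin{proof}
Let $M\in\OO_\infty$. By Corollary \ref{C:Howe}, $M=\Phi(F)$ as a $\g_\infty$-module, for some $G$-module $F$. We shall make $F$ a $C$-module.

For $a\in A$ and $u\in U_0$, the maps $v\ot v'\mapsto va\wedge v'$ and $v\mapsto v\wedge u$ are $\g_\infty$-maps from $N^2$ and $N^1$ to $\LL_\infty$. Apply Proposition \ref{P:tensor} to their actions on $M$. A $2$-covariant is the same thing as a $G$-invariant element of $\End(Y)\ot\End(F)$. We obtain a unique such element $p(a)$ and a unique $1$-covariant $\gamma(u,\cdot)$ such that, on $M$,
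\begin{equation}\label{E:action}
\begin{split}
va\wedge v'&=\sum_\al(v\ot p(a)y_\al)(v'\ot y^\al)\qquad\text{if }\langle v,v'\rangle=0,\\
v\wedge u&=\sum_\al(v\ot y_\al)\,\gamma(u,y^\al).
\end{split}
\end{equation}
By uniqueness, they are linear in $a$ and $u$, and $p(1)=1$. In the four steps below, $i,j,k,l$ are arbitrary distinct positive indices. Each conclusion follows from Lemma \ref{L:faithful}.

\emph{Commutativity.} In $\LL_\infty$ we have
\[
[e_{-i}a\wedge e_{-j},\,e_{-k}b\wedge e_{-l}]=0,\qquad [e_{-i}a\wedge e_{-j},\,e_{-k}\wedge u]=0 .
\]
The fermions that occur in \eqref{E:action} for these elements anticommute. So the first bracket acts by $T_s(e_{-i}\ot e_{-j}\ot e_{-k}\ot e_{-l})$, where the values of $s$ are the commutators of the entries of $p(a)$ with those of $p(b)$. Hence all these entries commute. In the same way, the second bracket shows that they commute with every $\gamma(u,y)$. Let $R'\subset\End(F)$ be the commutative algebra that they generate, and extend $\gamma(u,\cdot)$ to $Y\ot R'$ by $R'$-linearity.

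\emph{The involution.} By \eqref{E:wedge}, $e_{-i}a\wedge e_{-j}=-\eta\,e_{-j}\bar a\wedge e_{-i}$. Together with \eqref{E:bases}, this gives \eqref{E:adjoint} with $p$ in place of $\pi$. So $p(\bar a)$ is the adjoint of $p(a)$.

\emph{Multiplicativity.} Let $\xi=e_{-i}a\wedge e_j$. Since the entries of $p(a)$ commute with $R'$, the operator \eqref{E:action} for $\xi$ satisfies
\[
[\xi,\,e_{-j}\ot y]=\eta\,e_{-i}\ot p(a)y\qquad\text{for }y\in Y\ot R'.
\]
It commutes with $e_{-k}\ot Y$ and with every $\gamma(u,y)$. In $\LL_\infty$ we have
\[
[\xi,\,e_{-j}b\wedge e_{-k}]=\eta\,e_{-i}ab\wedge e_{-k},\qquad [\xi,\,e_{-j}\wedge u]=\eta\,e_{-i}\wedge u\bar a .
\]
The first relation gives $p(a)p(b)=p(ab)$. The second, with the previous step, gives $\gamma(u,p(\bar a)y)=\gamma(u\bar a,y)$.

\emph{The Clifford relation.} For $u,u'\in U_0$ we have
\[
[e_{-i}\wedge u,\,e_{-j}\wedge u']=e_{-j}\wedge e_{-i}\,h(u,u').
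\]
The operators $\gamma$ anticommute with the fermions. So the two sides act by
\[
\sum_{\al,\beta}(e_{-j}\ot y_\beta)(e_{-i}\ot y_\al)\,c_{\al\beta},
\]
where $c_{\al\beta}$ is the anticommutator of $\gamma(u,y^\al)$ and $\gamma(u',y^\beta)$ on the left, and is $(y^\al,p(h(u,u'))y^\beta)$ on the right. These two operators are therefore equal.

The first three steps give a $G$-equivariant homomorphism $R\to R'$ taking $\pi$ to $p$, and show that $\gamma$ is defined on $U_0\ot_A(Y\ot R)$. By the last step, $F\in\MM$. Comparing \eqref{E:action} with Proposition \ref{P:hom}, we see that the generators in Lemma \ref{L:Lie} act in the same way on $M$ and on $\Phi(F)$. So $\Phi$ is essentially surjective.

Now let $F,F'\in\MM$. By Corollary \ref{C:Howe}, a $\g_\infty$-map $\Phi(F)\to\Phi(F')$ is $\Phi(g)$ for a unique $G$-map $g$. Regard $g$ as an endomorphism of $F\oplus F'$, and apply Lemma \ref{L:faithful} to its commutators with $p(a)$ and $\gamma(u,\cdot)$. It shows that $\Phi(g)$ commutes with $\LL_\infty$ if and only if $g$ commutes with the generators of $C$. So $\Phi$ is fully faithful.

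If $M$ is graded, then so is $F$. By uniqueness, $p$ and $\gamma$ are homogeneous.
\end{proof}

\begin{corollary}
Let $A=\C[t]$ and $U_0=0$, and write $\mathfrak m=\mathrm{Spec}\,R$. Regard irreducible $G$-modules $\sigma,\sigma'$ as sheaves supported at $0\in\mathfrak m$. Then
\[
\mathrm{Ext}^k_{\OO_\infty}(\Phi(\sigma),\Phi(\sigma'))\cong\Hom_G(\sigma,\Lambda^k\mathfrak m\ot\sigma').
\]
\end{corollary}

\begin{proof}
The Koszul complex $R\ot\Lambda^\bullet\mathfrak m^*\ot\sigma$ is a minimal projective resolution of $\sigma$ in $\MM$.
\end{proof}

\subsection{Finite rank}
A direct calculation shows that $D_i(a)$ acts on $\Top_r\Phi(F)=\Phi_r(F)$ by $\frac12\mathrm{Tr}\,\pi(a)$ for $i>r$. So $\kk_r$ acts through the homomorphism
\begin{equation}\label{E:family}
\UU(\kk_r)\to C_r^G,\qquad (a,\xi)\mapsto\tfrac12\mathrm{Tr}\,\pi(a)+\mu(\xi).
\end{equation}

\begin{theorem}\label{T:finite}
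Let $r\ge0$ and $n\ge r+2$. The homomorphism \eqref{E:family} is surjective. Its kernel is the common annihilator of the modules $\Top_r(M)$ for $M\in\OO_n$. The functor $\Top_r$ induces an equivalence
\[
\OO_n/\ker\Top_r\ \cong\ C_r^G\text{-}\mathrm{Mod}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{P:quotient}, it suffices to show that \eqref{E:family} identifies $\mathcal B_r$ with $C_r^G$. Since $\mathcal B_r$ does not depend on $n$, we may take $n=\infty$. By Theorem \ref{T:main} and Morita equivalence, $\OO_\infty$ is the category of $G$-equivariant $C_r$-modules. The functor $\Top_r$ becomes the functor of $G$-invariants. This functor is represented by $C_r$, so its endomorphism algebra is $C_r^G$. By Proposition \ref{P:quotient}, that endomorphism algebra is also $\mathcal B_r$.
\end{proof}

\begin{remark}
For $r=0$ the theorem says that the algebra acting on the weight spaces of weight $(\frac d2,\dotsc,\frac d2)$ is $C^G$; compare \cite{MNS}. In type $A_{2n-1}^{(2)}$, the algebra $C_r^G=(\End(\Fock_r)\ot\C[\mathfrak{sp}_d])^G$ is a family algebra in the sense of Kirillov \cite{Ki}. By \cite{BF}, it is also the equivariant Ext algebra of a perverse sheaf on the affine Grassmannian of $SO_{d+1}$. Theorem \ref{T:finite} gives its generators and describes their relations.
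\end{remark}

\section{Link with Lusztig $q$-analogues}

\subsection{The statement}
Fix a line of \eqref{E:table} and an integer $n\ge2$, and let $d=2m$. The degree zero part $\g_n^\circ$ of $\LL_n$ is $\mathfrak{sp}_{2n}$, $\mathfrak{so}_{2n}$ or $\mathfrak{so}_{2n+1}$. Write its weights as $\nu=(\nu_1,\dotsc,\nu_n)$, where $\nu_i$ is the eigenvalue of $H_{n+1-i}$. Let $\Pi$ be the set of dominant weights with integer coordinates and $\nu_1\le m$. These are the partitions inside $(m^n)$, except that $\nu_n$ may be negative in type $D_n^{(1)}$. Let $V(\nu)$ be the simple module of highest weight $\nu$, and $\chi_\nu$ its character. Using the partition $(\nu_1,\dotsc,\nu_{n-1},|\nu_n|)$, put
\[
\nuh=(n-\nu'_m,\dotsc,n-\nu'_1).
\]

The \emph{local Weyl module} $W(\la)$ is the graded $\LL_n$-module generated by a vector $v$ of weight $\la$ and degree $0$, with the following relations. The vector $v$ is killed by the elements of positive weight, and by those of weight zero and positive degree. Also $f_\al^{\la(\al^\vee)+1}v=0$ for each simple root $\al$ of $\g_n^\circ$.

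The graded multiplicity $[W(\la):V(\nu)]_q$ is the one-dimensional sum $\overline X_{\nu,B}(q)$ of \cite{LOS}. Here $B$ has one tensor factor $B^{i,1}$ for each occurrence of $\omega_i$ in $\la$. See \cite{Na} for untwisted types and \cite{FK,CIK,ST} for twisted types.

Let $\rho=(m-1+e,\dotsc,1+e,e)$. Here $e=1$ if $\eta=-1$, $e=0$ in type $D_n^{(1)}$, and $e=\frac12$ in types $B_n^{(1)}$ and $D_{n+1}^{(2)}$. With $a=\deg t$, define the $q$-partition function $\mathcal P_q$ by
\[
\Omega^+(x)=\sum_{\beta\in\Z^m}\mathcal P_q(\beta)x^\beta=\prod_{i<j}\frac1{(1-q^ax_ix_j^{-1})(1-q^ax_ix_j)}\ \prod_i\varphi(x_i),
\]
where
\[
\varphi(x)=\begin{cases}1&\text{if }\di=(2),\\ (1-qx^2)^{-1}&\text{if }\di=(1,1),\\ (1-qx)^{-1}&\text{if }\di=(1).\end{cases}
\]
The exponents $\beta$ in the factors of $\Omega^+$ form a positive system $\Psi$, of type $D_m$, $C_m$ or $B_m$ respectively. Set
\begin{equation}\label{E:K}
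K_{\nu,\la}(q)=\sum_\gamma s(\gamma)\,\mathcal P_q(\gamma-\lah-\rho).
\end{equation}
The sum runs over the distinct vectors $\gamma$ obtained from $\nuh+\rho$ by permutations and sign changes. If $\eta=1$, then $s(\gamma)$ is the sign of the permutation. If $\eta=-1$, it is that sign times the product of the signs of the entries of $\gamma$.

\begin{theorem}\label{T:XK}
Let $\la\subset(m^n)$ be a partition, with $\la_n=0$ if $\eta=1$. For all $\nu\in\Pi$,
\[
[W(\la):V(\nu)]_q=K_{\nu,\la}(q).
\]
\end{theorem}

In type $A_{2n-1}^{(2)}$, \eqref{E:K} is Lusztig's $q$-analogue of type $C_m$. In types $B_n^{(1)}$ and $D_n^{(1)}$, it combines the partition function of type $C_m$ with the character formula of an orthogonal group. When $n-\ell(\nu)>|\la|$, a sign change makes the coordinate sum of $\gamma-\lah-\rho$ negative. Then only permutations contribute, as in the stable $q$-analogues of \cite{LOS}.

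\begin{example}
In type $D_n^{(1)}$ take $m=3$, $\la=(3)$ and $\nu=(1)$. The vectors $\gamma$ with positive entries contribute $q^2+q^3+q^4$, and this is the answer for $n\ge3$. For $n=2$ the permutations of $(4,3,-1)$ add $q^3$. The total $(q+q^2)^2$ agrees with $\mathfrak{so}_4=\mathfrak{sl}_2\times\mathfrak{sl}_2$.
\end{example}

\subsection{Projective modules}
The degree zero part $C^\circ$ of $C$ is either $\C$ or the Clifford algebra of $Y$. In the first case put $\widetilde G=G$. The simple $G$-equivariant $C^\circ$-modules are then the irreducible $G$-modules $\tau$. In the second case put $\widetilde G=\mathrm{Pin}(Y)$. They are then the modules $\Delta\ot\tau$, where $\tau$ is an irreducible $\widetilde G$-module with half-integral weights.

By Theorem \ref{T:Howe}, each $\nu\in\Pi$ corresponds to one such simple module $L_\nu$, with $\Phi_n(L_\nu)=V(\nu)$, and $\Phi_n$ kills all the others. Write $\tau_\nu$ for the corresponding $\widetilde G$-module. Let $\rho_G$ be the half-sum of the positive roots of $G$. Then $\tau_\nu$ has highest weight $\nuh+\rho-\rho_G$. Put
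\[
Q(\nu)=\Phi_n(C\ot_{C^\circ}L_\nu),\qquad c(\nu)=\|\nuh+\rho\|^2 .
\]

The entries of $\nuh+\rho$ and the numbers $|\nu_i|+n-i+e$ together make up $e,e+1,\dotsc,e+m+n-1$ \cite[I.(1.7)]{Mac}. So $c(\nu)+\|\nu+\rho_{\g_n^\circ}\|^2$ does not depend on $\nu$. Write $\nu>\la$ if $\nu-\la$ is a nonzero combination of positive roots with nonnegative rational coefficients. It follows that
\begin{equation}\label{E:order}
\nu>\la\ \Longrightarrow\ c(\nu)<c(\la).
\end{equation}

Call a $\Z[[q]]$-combination $f$ of the $\chi_\nu$, for $\nu\in\Pi$, \emph{adapted to $\la$} if
\begin{enumerate}
\item[(a)] $f-\chi_\la$ is a combination of the $\chi_\nu$ with $c(\nu)>c(\la)$, and
\item[(b)] $f$ is a combination of $\ch\,Q(\la)$ and the $\ch\,Q(\nu)$ with $c(\nu)<c(\la)$.
\end{enumerate}
There is at most one such $f$. Indeed $\ch\,Q(\nu)\equiv\chi_\nu$ modulo $q$, so (a) imposes an invertible linear system on the coefficients in (b). This is the familiar way of characterizing Hall--Littlewood polynomials by two triangularity conditions. Theorem \ref{T:XK} therefore follows from Propositions \ref{P:Weyl} and \ref{P:K} below.

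\subsection{Weyl modules are adapted}
We work in rank $n+2$ with $r=n$, and write $\nu^+=(m,m,\nu_1,\dotsc,\nu_n)$.

\begin{lemma}\label{L:Levi}
We have $\Top_nW(\nu^+)\cong W(\nu)$ as graded $\LL_n$-modules.
\end{lemma}

\begin{proof}
We have $\kk_n=\LL_n\oplus\mathfrak z$, where $\mathfrak z$ is central and graded, with degree zero part spanned by $(1,0)$; see Appendix \ref{A:current}. Make $T=W(\nu)$ a $\kk_n$-module by letting $(1,0)$ act by $m$ and the rest of $\mathfrak z$ by zero. Induce $T$ to $\LL_{n+2}$. Let $\al=\veps_{n+1}-\veps_n$ and $k=m-\nu_1+1$. By the defining relations, $W(\nu^+)$ is the quotient of the induced module by the submodule generated by $z=f_\al^kv$. We must show that $\UU(\uu^+_{n+2})z\cap T=0$.

A monomial in $\uu^+_{n+2}$ taking $z$ into $T$ has weight $k\al+\beta$, where $\beta$ is a nonnegative combination of positive roots of $\g_n^\circ$. The weights of $T$ are at most $\nu$, so we may assume $\beta=0$. The weight space $T_\nu$ lies in degree zero. Hence only $e_\al^k$ needs to be considered, and $e_\al^kf_\al^kv=0$.
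\end{proof}

For a dominant admissible weight $\kappa$, let $P(\kappa)$ be the largest admissible quotient of $\UU(\LL_{n+2})\ot_{\UU(\g^\circ_{n+2})}V(\kappa)$. Chari and Ion \cite{CI} prove that this induced module is filtered by global Weyl modules. The one of highest weight $\kappa'$ occurs with graded multiplicity $[W(\kappa'):V(\kappa)]_q$. Its character is $h_{\kappa'}(q)\,\ch\,W(\kappa')$, with $h_{\kappa'}\in1+q\Z[[q]]$. The filtration may be arranged along any enumeration of the dominant weights that is compatible with the order. Listing the admissible weights first gives
\begin{equation}\label{E:BGG}
\ch\,P(\kappa)=\sum_{\kappa'\text{ admissible}}[W(\kappa'):V(\kappa)]_q\;h_{\kappa'}(q)\;\ch\,W(\kappa').
\end{equation}

\begin{proposition}\label{P:Weyl}
The character $\ch\,W(\la)$ is adapted to $\la$.
\end{proposition}

\begin{proof}
Condition (a) follows from \eqref{E:order}. The finite system \eqref{E:BGG} is triangular, with invertible diagonal. So $\ch\,W(\la^+)$ is a $\Z[[q]]$-combination of the $\ch\,P(\kappa)$ with $\kappa\ge\la^+$ admissible. Every such $\kappa$ is of the form $\nu^+$ with $\nu\ge\la$. By Lemma \ref{L:Levi} and \eqref{E:order}, condition (b) will follow once we show that $\Top_nP(\nu^+)\cong Q(\nu)$.

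Let $Q'=\mathcal B_n\ot_{\UU(\g_n^\circ)}V(\nu)$. For $N\in\{n+2,\infty\}$, the module $\Ind_N(Q')$ represents the functor
\[
M\mapsto\Hom_{\g_n^\circ}(V(\nu),\Top_nM)
\]
on $\OO_N$. Its top is $Q'$, by Proposition \ref{P:quotient}. For $N=n+2$, the same functor is represented by $P(\nu^+)$. For $N=\infty$, it is represented by $\Phi(C\ot_{C^\circ}L_\nu)$, by Theorems \ref{T:main} and \ref{T:Howe}. Hence $\Top_nP(\nu^+)\cong Q'\cong Q(\nu)$, compatibly with the gradings.
\end{proof}

\subsection{The $q$-analogues are adapted}

\begin{proposition}\label{P:K}
The sum $\sum_{\nu\in\Pi}K_{\nu,\la}(q)\chi_\nu$ is adapted to $\la$.
\end{proposition}

\begin{proof}
The hypothesis on $\la$ gives $\lah_m\ge1$ if $\eta=1$. So the entries of $\lah+\rho$ are positive and strictly decreasing, and $\lah+\rho$ pairs positively with every element of $\Psi$. A nonzero term of \eqref{E:K} has $\gamma=\lah+\rho+\beta$, where $\beta$ is a sum of elements of $\Psi$. Then $c(\nu)=\|\gamma\|^2>c(\la)$ unless $\beta=0$. If $\beta=0$, then $\nu=\la$ and the term is $1$. This proves (a).

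Let $G^+$ be the identity component of $\widetilde G$, and let $\mathbf a$ be the antisymmetrizer of its Weyl group. Consider the series of virtual characters
\[
\theta=\Ind_{G^+}^{\widetilde G}\ \frac{\mathbf a\bigl(x^{\lah+\rho}\,\Omega^+(x)\bigr)}{\mathbf a(x^{\rho_G})}.
\]
By the Weyl character formula and Frobenius reciprocity, the coefficient of $\tau_\nu$ in $\theta$ is $K_{\nu,\la}(q)$.

As a graded $G$-module, $C$ is $C^\circ\ot S(\mathfrak m^*)$, tensored with $\Lambda(Y)$ if $\di=(1)$. Here $\mathfrak m^*$ has degree $a$ and $Y$ has degree $1$. Thus passing from $L_\nu$ to $C\ot_{C^\circ}L_\nu$ multiplies the character of $\tau_\nu$ by the character $\Omega$ of the factors other than $C^\circ$. (If $\widetilde G=\mathrm{Pin}(Y)$, moving odd elements past $C^\circ$ twists $\tau_\nu$ by the determinant, which does not change it.) Use \eqref{E:table}, together with the identity $(1+qx)/(1-q^2x^2)=1/(1-qx)$ when $\di=(1)$. On the maximal torus we find
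\[
\Omega=(1-q^a)^{-m}\,\Omega^+(x)\,\Omega^+(x^{-1}).
\]
Since $\Omega$ is invariant under the Weyl group,
\[
\theta=(1-q^a)^m\ \Omega\cdot\Ind_{G^+}^{\widetilde G}\ \frac{\mathbf a\bigl(x^{\lah+\rho}/\Omega^+(x^{-1})\bigr)}{\mathbf a(x^{\rho_G})}.
\]

The polynomial $x^{\lah+\rho}/\Omega^+(x^{-1})$ involves only exponents $\lah+\rho-S$, where $S$ is a sum of distinct elements of $\Psi$. Let $\rho_\Psi$ be the half-sum of $\Psi$, and write
\[
\lah+\rho-S=(\lah+\rho-\rho_\Psi)+(\rho_\Psi-S).
\]
The first summand has weakly decreasing nonnegative entries; for $\eta=1$ this uses $\lah_m\ge1$. The second lies in the convex hull of the signed permutations of $\rho_\Psi$. So their sum lies in the convex hull of the signed permutations of $\lah+\rho$.

A point of this hull has entries of absolute value at most $\lah_1+\rho_1$. Its squared norm is less than $c(\la)$ unless it is a vertex. Consequently $\theta$ is a combination of $\Omega\cdot\tau_\la$ and the $\Omega\cdot\tau_\nu$ with $\nu\in\Pi$ and $c(\nu)<c(\la)$. Applying $\Phi_n$ gives (b).
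\end{proof}

\subsection{The Springer resolution}
In type $A_{2n-1}^{(2)}$ we have $R=\C[\mathfrak{sp}_{2m}]$. For a dominant weight $\kappa$ of $G$, let $F_\kappa$ be the graded $R$-module of sections of the corresponding line bundle on the cotangent bundle of the flag variety of $G$. By Broer \cite{Br}, $F_\kappa$ is generated by its degree zero part, which is the irreducible module of highest weight $\kappa$. Its graded multiplicities are Lusztig's $q$-analogues.

\begin{corollary}\label{C:Springer}
In type $A_{2n-1}^{(2)}$, for every partition $\la\subset(m^n)$ there is an isomorphism of graded $\LL_n$-modules
\[
W(\la)\cong(\Fock_n\ot F_{\lah})^{Sp_{2m}}.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{T:XK}, the two sides have the same graded character. So the highest weight vector $v$ of the degree zero part of the right side satisfies the defining relations of $W(\la)$, and spans its weight space. By Theorem \ref{T:main}, $v$ generates $\Phi(F_{\lah})$. Hence it generates $\Top_n\Phi(F_{\lah})=\Phi_n(F_{\lah})$ under $\kk_n=\LL_n\oplus\mathfrak z$. As $\mathfrak z$ is central and acts on $v$ by scalars, $\LL_n$ suffices. The right side is therefore a quotient of $W(\la)$ of the same dimension.
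\end{proof}

\appendix

\section{Proofs for Section \ref{S:current}}\label{A:current}

\begin{proof}[Proof of Lemma \ref{L:Lie}]
Each $\xi\in\Lt_n$ acts $A$-linearly on $U_n$ and satisfies $h(\xi x,y)+h(x,\xi y)=0$. So the bracket is well defined, and $\mathrm{ad}\,\xi$ is a derivation of it. The bracket $[u\wedge v,x\wedge y]$ is a sum of four terms. One of them is
\[
u\,h(v,x)\wedge y=\eta\,u\wedge y\,h(x,v),
\]
whose negative occurs in $[x\wedge y,u\wedge v]$. The other three pair off in the same way. So the bracket is antisymmetric, and $\Lt_n$ is a Lie algebra.

The map $\tr$ respects \eqref{E:wedge}, and
\[
\tr[\xi,u\wedge v]=h(v,\xi u)+h(\xi v,u)=0.
\]
It also kills $\g_n$, because $1=0$ in $A^\natural$. Direct calculation gives \eqref{E:diag} and, for distinct $i,j>0$ and $u,u'\in U_0$,
\begin{align*}
[e_ia\wedge e_j,\,e_{-j}\wedge e_{-i}]&=\eta\,\bigl(D_i(a)+D_j(\bar a)\bigr),\\
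[e_i\wedge u,\,e_{-i}\wedge u']&=-u\wedge u'-\eta\,D_i(h(u,u')).
\end{align*}
Let $\LL'\subset\LL_n$ be the subalgebra generated by the elements in the statement. These three formulas show that $\Lt_n=\LL'+D_1(A)$. They also show that $D_1(a)\in\LL'$ whenever $a=0$ in $A^\natural$. Since $\tr D_1(a)=a$, we get $\LL'=\LL_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:table}]
In types $B_n^{(1)}$, $C_n^{(1)}$ and $D_n^{(1)}$, the definition gives $\g_n^\circ\ot\C[t]$. In the twisted types, \eqref{E:wedge} gives the following graded pieces.
\begin{itemize}
\item $A_{2n-1}^{(2)}$: $\mathfrak{sp}_{2n}$ in even degrees, and the traceless part of $\Lambda^2E_n$ in odd degrees.
\item $D_{n+1}^{(2)}$: $\mathfrak{so}_{2n+1}$ in even degrees, and $\C^{2n+1}$ in odd degrees.
\item $A_{2n}^{(2)}$: $\mathfrak{sp}_{2n}$, $E_n$, $\Lambda^2E_n$, $E_n$ in degrees $0,1,2,3$ modulo $4$.
\end{itemize}
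Let $z$ be a variable of degree one, so that $t=z^{\deg t}$. Identify a basis vector of $U_0$ of degree one with $z$ times a constant vector. The action on $U_n$ then embeds $\LL_n$ in $\mathfrak{sl}_{2n}[z]$, $\mathfrak{so}_{2n+2}[z]$ or $\mathfrak{sl}_{2n+1}[z]$ respectively. The image is the twisted current algebra of an outer automorphism of order $2$, $2$ or $4$ whose fixed algebra is $\g_n^\circ$. This is the part of nonnegative degree in the realization of the affine algebra attached to the node $0$ \cite[Chapter 8]{Kac}.
\end{proof}

It remains to describe the algebra $\mathfrak z$ used in Lemma \ref{L:Levi}. If $\bar t=t$, then $A^\natural=0$ and we take $\mathfrak z=A\oplus0$.

Suppose $\bar t=-t$. For an odd polynomial $b$, put $\xi_b=\sum_{i\le n}D_i(b)$. In type $A_{2n}^{(2)}$, add the term $\frac12\,u(b/t)\wedge u$, where $u$ is the basis vector of $U_0$. Then $\xi_b$ acts on $U_n$ as multiplication by $b$. It is central by \eqref{E:wedge}, and its trace is a nonzero multiple of $b$. We take $\mathfrak z$ to be the span of the elements $(b,0)$ with $b$ even and $(-\tr\,\xi_b,\xi_b)$ with $b$ odd. In both cases $\kk_n=\LL_n\oplus\mathfrak z$.

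\end{document}
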